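\documentclass[10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathbf{J}}
\newcommand{\ed}{\mathbf{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\T}{\mathcal{T}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\o{\mathfrak{o}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}

\title{A Short Proof Of The Hamiltonian Tube Theorem\\ For Cotangent-Lifted Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

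\begin{abstract}
Rodr\'iguez-Olmos and Teixid\'o-Rom\'an gave a formula for the Marle-Guillemin-Sternberg normal form of a proper cotangent-lifted action around any point. It is explicit up to one map into $T^*G$, called a restricted $G$-tube. We give a shorter, self-contained proof of their theorem. We observe that a restricted $G$-tube determines a slice, in the momentum variables, for the compact isotropy group of the base point. Over this slice the cotangent bundle is cut out by three linear equations, and their solution is the formula for the tube. The argument also identifies the image of the tube. The version with unbounded domain and the fibered Bates-Lerman lemma follow in a few lines each.

\vspace{4mm}
\noindent MSC 2020: 53D20; 70H33; 37J39
\end{abstract}

\tableofcontents

\section{Introduction}

Near an orbit, a proper Hamiltonian action is determined by the value of the momentum map, the isotropy group and a symplectic representation of that group. This is the normal form of Marle \cite{Marle} and Guillemin and Sternberg \cite{GS}, extended to non-compact groups by Bates and Lerman \cite{BL}. The map that realizes it is called a \emph{Hamiltonian tube}, and it is a standard tool in singular reduction and in the study of relative equilibria (see \cite{OR}). The general theory provides no formula for this map.

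For the lift to $T^*Q$ of a proper action of $G$ on $Q$, Rodr\'iguez-Olmos and Teixid\'o-Rom\'an \cite[Theorem 5.6]{RT} found such a formula around an arbitrary point (see also the thesis \cite{Thesis}). Its only non-explicit ingredient is a \emph{restricted $G$-tube}, which depends on Lie-theoretic data alone. Their proof, the only one known to us, has three stages. First, a local symplectomorphism is built around an auxiliary point by comparing two reduced spaces and counting dimensions. Second, it is shown to be injective on a large domain, using an openness theorem for quadratic momentum maps \cite{MT}, a properness argument and a covering argument. Third, another comparison of reduced spaces moves the center to the given point.

In this paper we replace the three stages by a single slice. Locally $Q=G\times_HS$ with $H$ compact, and $T^*Q$ is the quotient by $H$ of a submanifold
\[
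Z\subset (G\times S)\times(\g^*\times S^*).
\]
The tube is centered at the class of a point with momentum coordinates $(\mu,\alpha)\in\g^*\times S^*$. The difficulty is that the model is a quotient by the smaller group $K=H_\mu\cap H_\alpha$. But $K$ is the stabilizer of $(\mu,\alpha)$ for the linear action of $H$ on $\g^*\times S^*$. Any slice for that action therefore turns the $H$-quotient into a $K$-quotient, with no condition on the position variables. We show that the $\g^*$-component of a restricted $G$-tube, together with an affine subspace of $S^*$, is such a slice. Over it $Z$ is a graph, and the parametrization of this graph is the map of \cite{RT}. So that map is a diffeomorphism by construction, and the symplectic form can be read off.

Theorem \ref{thm:main} has the same generality as the original: every Lie group, every point and every restricted $G$-tube. It also describes the image of the tube. We use neither the abstract normal form nor any result of \cite{RT}.

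The first constructive tube for cotangent bundles is due to Schmah \cite{Schmah}, who assumed $G_\mu=G$. The map $\Gamma$ below and the idea of slicing $S^*$ at $\alpha$ come from her work, which also presents her tube as a cotangent lift of a map between twisted products. It is the closest precedent for our argument. What we add is the slice in the $\g^*$ variable (Lemma \ref{lem:P}) and the use of both slices at once, which removes the need for $G_\mu=G$. The symplectic slice was computed in general by Perlmutter, Rodr\'iguez-Olmos and Sousa-Dias \cite{PRS}, and free actions were studied by Schmah and Stoica \cite{SS}. Diez and Rudolph \cite{DR} gave a simple normal form for the momentum map of a lifted action, which does not normalize the symplectic form. The adapted splitting, restricted $G$-tubes and the formula for the tube are taken from \cite{RT}. Our proof that restricted $G$-tubes exist is a condensed form of the Moser argument given there, and we claim no new idea in it.

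The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and recalls two facts about slices. Section \ref{sec:linear} contains the linear algebra. In Section \ref{sec:gtubes} we construct restricted $G$-tubes and show that they are transverse to the coadjoint $H$-orbit. Section \ref{sec:tubes} proves the main theorem and its unbounded version. Section \ref{sec:BL}, which is not needed for the proof, deduces the fibered Bates-Lerman lemma.

\section{Preliminaries}\label{sec:prelim}

Dual spaces carry the contragredient action, so $g\cdot\rho=\Ad^*_{g^{-1}}\rho$ on $\g^*$. In a direct sum, the dual of a summand is identified with the annihilator of the other summands. A \emph{ball} is an open ball about $0$ for an inner product invariant under the compact group at hand.

\subsection{Twisted products and slices}

If a compact group $K$ acts freely on $X$ and acts on $A$, we write $X\times_KA=(X\times A)/K$. On a Lie group $G$, a subgroup $K$ acts by $k\cdot g=gk^{-1}$. This action, its diagonal extensions and their cotangent lifts are called \emph{twisting} actions. They commute with left multiplication by $G$.

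Let a compact Lie group $H$ act linearly on $V$, let $v\in V$ and let $K=H_v$. Let $D$ be a $K$-invariant open neighborhood of $0$ in a representation of $K$, and let $\sigma:D\to V$ be a smooth $K$-equivariant map with $\sigma(0)=v$. We call $\sigma$ a \emph{slice} if
\begin{equation}\label{eq:slice}
H\times_KD\longrightarrow V,\qquad [h,d]\longmapsto h\cdot\sigma(d)
\end{equation}
is a diffeomorphism onto an open set. The following facts are classical.

\begin{lem}\label{lem:slice}
\begin{enumerate}
\item[(a)] If $T_0\sigma$ is injective and its image is a complement of $\h\cdot v$, then $\sigma$ is a slice on a small ball.
\item[(b)] If $\sigma$ is a slice and $H$ acts freely on $X$, then $[y,d]\mapsto[y,\sigma(d)]$ is a diffeomorphism from $X\times_KD$ onto the open subset $X\times_H(H\cdot\sigma(D))$ of $X\times_HV$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map \eqref{eq:slice} is a local diffeomorphism at $[e,0]$, and by equivariance at every point of $H\times_K\{0\}$. It is injective on this compact set. Hence it is an injective local diffeomorphism on a neighborhood of the set, and this neighborhood contains $H\times_KD'$ for some ball $D'$.

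(b) The inverse is $[y,h\cdot\sigma(d)]\mapsto[h^{-1}\cdot y,d]$. It is well defined and smooth because $[h,d]$ is a smooth function of $h\cdot\sigma(d)$.
\end{proof}

\subsection{Hamiltonian tubes}\label{sec:MGS}

Momentum maps satisfy $i_{\eta_M}\omega=\ed\langle\J,\eta\rangle$. We left-trivialize $T^*G=G\times\g^*$ and write its tangent vectors as $(\xi,\dot\rho)\in\g\times\g^*$. The canonical forms are $\theta_{T^*G}=\langle\rho,\xi\rangle$ and $\omega_{T^*G}=-\ed\theta_{T^*G}$. The left and twisting actions have momentum maps $\Ad^*_{g^{-1}}\rho$ and $-\rho$.

For a representation $S$, the form on $T^*S=S\times S^*$ is $\langle\dot b_2,\dot a_1\rangle-\langle\dot b_1,\dot a_2\rangle$. The momentum map is $a\diamond b$, where $\langle a\diamond b,\eta\rangle=\langle b,\eta\cdot a\rangle$. A subscript, as in $a\diamond_\s b$, denotes restriction to a subspace of the Lie algebra.

Let $G$ act properly on $(M,\omega)$ with equivariant momentum map $\J$. Fix $z\in M$, put $\mu=\J(z)$ and $K=G_z$, and choose $K$-invariant splittings $\g=\g_\mu\oplus\q$ and $\g_\mu=\k\oplus\m$. The pull-back of $\omega_{T^*G}$ to $G\times\g_\mu^*$ by $(g,\nu)\mapsto(g,\mu+\nu)$ is
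\begin{equation}\label{eq:omegamu}
\omega_\mu=\langle\dot\nu_2,\xi_1\rangle-\langle\dot\nu_1,\xi_2\rangle+\langle\mu+\nu,[\xi_1,\xi_2]\rangle .
\end{equation}
Let $(N,\Omega_N)$ be a symplectic representation of $K$, with momentum map $\langle\J_N(v),\eta\rangle=\frac12\Omega_N(\eta\cdot v,v)$. The Marle-Guillemin-Sternberg form $\Omega_Y$ on $Y=G\times_K(\m^*\times N)$ is the two-form whose lift to $G\times\m^*\times N$ is the pull-back of $\omega_\mu+\Omega_N$ by
\begin{equation}\label{eq:MGS}
(g,\nu,v)\longmapsto(g,\nu+\J_N(v),v)\in G\times\g_\mu^*\times N.
\end{equation}

\begin{defn}
Let $W$ be a $K$-invariant open neighborhood of $0$ in $\m^*\times N$. A \emph{Hamiltonian tube} around $z$ is a $G$-equivariant diffeomorphism $\T$ from $G\times_KW$ onto an open subset of $M$, with $\T[e,0]=z$ and $\T^*\omega=\Omega_Y$.
\end{defn}

One usually requires $N$ to be a \emph{symplectic slice}, that is, an invariant complement of $\g_\mu\cdot z$ in $\ker T_z\J=(\g\cdot z)^\omega$. This is automatic once $\T$ exists. Indeed, a vector $(\xi,\dot\nu,\dot v)$ at $[e,0]$ is $\Omega_Y$-orthogonal to the orbit exactly when $\dot\nu=\ad^*_\xi\mu$. The left side vanishes on $\q$ and the right side on $\g_\mu$, so this means $\dot\nu=0$ and $\xi\in\g_\mu$. Thus the derivative of $\T$ identifies $N$ with a symplectic slice.

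\section{The linear data}\label{sec:linear}

From now on we fix a Lie group $G$, a compact subgroup $H$, a representation $S$ of $H$, and covectors $\alpha\in S^*$ and $\mu\in\g^*$ with $\mu|_\h=0$. We put $K=H_\mu\cap H_\alpha$. The $H_\mu$-invariant form $\Omega^\mu(\xi_1,\xi_2)=-\langle\mu,[\xi_1,\xi_2]\rangle$ on $\g$ has kernel $\g_\mu$, and $\h$ is isotropic for it.

\subsection{Adapted splittings}

\begin{prop}\label{prop:splitting}
There is an $H_\mu$-invariant splitting $\g=\g_\mu\oplus\o\oplus\l\oplus\n$ such that $\h=\h_\mu\oplus\l$, the spaces $\o$ and $\l\oplus\n$ are symplectic and mutually orthogonal for $\Omega^\mu$, and $\l$ and $\n$ are isotropic.
\end{prop}

\begin{proof}
Take an invariant complement $\l$ of $\h_\mu$ in $\h$ and an invariant complement $\q\supset\l$ of $\g_\mu$ in $\g$. Since $H_\mu$ is compact, the symplectic space $(\q,\Omega^\mu)$ has an invariant compatible complex structure $I$. As $\l$ is isotropic, $\n=I\l$ is isotropic and $\l\cap\n=0$. The space $\l\oplus\n$ is complex, hence symplectic. Let $\o$ be its symplectic orthogonal in $\q$.
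\end{proof}

Such a splitting is called \emph{adapted}. We fix an arbitrary one and put $\q=\o\oplus\l\oplus\n$. Note that $\Omega^\mu$ identifies $\n$ with $\l^*$. The momentum map of $H_\mu$ on $(\o,\Omega^\mu)$ is
\[
j(\lambda)=\tfrac12\,\lambda\diamond_{\h_\mu}\ad^*_\lambda\mu .
\]

\subsection{The symplectic slice and the map $\Gamma$}

Let $B=(\h_\mu\cdot\alpha)^\circ\subset S$. Choose an $H_\mu$-invariant splitting $\g_\mu=\h_\mu\oplus\p$ and $K$-invariant splittings $\h_\mu=\k\oplus\s$ and $S=B\oplus C$. The model will be built from
\[
\m=\s\oplus\p,\qquad N=\o\times B\times B^*,\qquad \Omega_N=\Omega^\mu+\omega_{T^*B},\qquad \J_N(\lambda,a,b)=j(\lambda)|_\k+a\diamond_\k b .
\]

Since $\k$ is the stabilizer of $\alpha$ in $\h_\mu$, the map $\xi\mapsto\xi\cdot\alpha$ is an isomorphism from $\s$ onto $B^\circ=C^*$. Its transpose is $c\mapsto-c\diamond_\s\alpha$. So for $b$ in a ball $B_0^*\subset B^*$ the linear map $C\to\s^*$, $c\mapsto c\diamond_\s(\alpha+b)$, is invertible. Its inverse is a smooth $K$-equivariant map $\Gamma:\s^*\times B_0^*\to C$, characterized by\footnote{This is the property of $\Gamma$ that is stated and used in \cite{RT}. With the contragredient convention, the pairing formula displayed in Proposition 5.4 there differs from it by a sign.}
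\begin{equation}\label{eq:Gamma}
\Gamma(\nu;b)\diamond_\s(\alpha+b)=\nu .
\end{equation}
If $\alpha=0$, then $\s=0$ and $C=0$, and we take $B_0^*=S^*$.

For $a\in B$, $c\in C$ and $b\in B^*$ we have
\begin{equation}\label{eq:diamond}
(a+c)\diamond_\k(\alpha+b)=a\diamond_\k b,\qquad
(a+c)\diamond_\s(\alpha+b)=a\diamond_\s b+c\diamond_\s(\alpha+b).
\end{equation}
The first identity holds because $\k$ kills $\alpha$ and preserves $C$, on which $b$ vanishes. The second holds because $a$ annihilates $\s\cdot\alpha$.

\section{Restricted $G$-tubes}\label{sec:gtubes}

\begin{defn}[{\cite[Definition 4.6]{RT}}]\label{def:restricted}
Let $U$ be a connected $H_\mu$-invariant open neighborhood of $0$ in $\g_\mu^*\times\o\times\l^*$, with points $x=(\nu,\lambda,\eps)$. A \emph{restricted $G$-tube} is an embedding
\[
\Phi:G\times U\longrightarrow T^*G,\qquad \Phi(g,x)=(gE(x),P(x)),
\]
which is equivariant for the twisting actions of $H_\mu$ and satisfies
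\begin{equation}\label{eq:restricted}
\Phi(e,0)=(e,\mu),\qquad \Phi^*\omega_{T^*G}=\omega_\mu+\Omega^\mu|_\o,\qquad P(x)|_\l=\eps .
\end{equation}
\end{defn}

The shape of $\Phi$ just expresses its $G$-equivariance. Equivariance under $h\in H_\mu$ means that $E(h\cdot x)=hE(x)h^{-1}$ and $P(h\cdot x)=h\cdot P(x)$.

\subsection{Existence}

\begin{prop}\label{prop:existence}
Restricted $G$-tubes exist.
\end{prop}

\begin{proof}
For $y=(\nu,\kappa)\in\g_\mu^*\times\q$ let $F(g,y)=(g\exp\kappa,\Ad^*_{\exp\kappa}(\mu+\nu))$. This map is $G\times H_\mu$-equivariant. The right-trivialized derivative of $\exp$ is $\dot\kappa+\frac12[\kappa,\dot\kappa]+O(|\kappa|^2)\dot\kappa$, and $\langle\nu,\dot\kappa\rangle=0$. Therefore
\[
F^*\theta_{T^*G}=\theta_0+\gamma,\qquad \theta_0=\langle\mu+\nu,\xi\rangle+\langle\mu,\dot\kappa+\tfrac12[\kappa,\dot\kappa]\rangle ,
\]
where $\theta_0$ and $\gamma$ are invariant one-forms and $\gamma=O(|y|^2)$.

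We apply Moser's method \cite{Moser} to $\omega_t=-\ed(\theta_0+t\gamma)$, $t\in[0,1]$. At $y=0$ each $\omega_t$ equals $\omega_0=\omega_\mu+\Omega^\mu|_\q$. There this form is the direct sum of the canonical form on $\g_\mu\times\g_\mu^*$ and the forms $\mp\Omega^\mu$ on two copies of $\q$, so it is non-degenerate. Hence, for small $y$, the equation $i_{X_t}\omega_t=\gamma$ defines an invariant vector field $X_t=O(|y|^2)$. Its flow $\psi_t$ exists for $t\in[0,1]$ near the zero $(e,0)$, and by invariance on the product of $G$ and a ball. It is equivariant, fixes $(e,0)$ with derivative the identity, and satisfies $\frac{d}{dt}\psi_t^*\omega_t=\psi_t^*(\ed\gamma-\ed\gamma)=0$.

Thus $\Theta=F\circ\psi_1$ is equivariant and $\Theta^*\omega_{T^*G}=\omega_0$. Write $\Theta(g,y)=(gE_1(y),P_1(y))$. Then $P_1(0)=\mu$, and $T_0P_1(\dot\nu,\dot\kappa)=\dot\nu+\ad^*_{\dot\kappa}\mu$ is invertible. So $\Theta$ is an embedding for $y$ in a smaller ball.

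Now restrict $\Theta$ to $\kappa=\lambda+\zeta$ with $\lambda\in\o$ and $\zeta\in\n$. Since $\n$ is isotropic and orthogonal to $\o$, the form $\omega_0$ restricts to $\omega_\mu+\Omega^\mu|_\o$, which does not involve $\zeta$. The function $\eps=P_1(\nu,\lambda+\zeta)|_\l$ vanishes at the origin. Its derivative there is $(\ad^*_{\dot\zeta}\mu)|_\l$, an isomorphism $\n\to\l^*$. Hence $(\nu,\lambda,\zeta)\mapsto(\nu,\lambda,\eps)$ is an equivariant change of coordinates near $0$. On a ball in the new coordinates, the restriction of $\Theta$ is a restricted $G$-tube.
\end{proof}

\subsection{The momentum component}

The next lemma uses only Definition \ref{def:restricted}, and not the construction above. Part (b) is the key to the main theorem.

\begin{lem}\label{lem:P}
Every restricted $G$-tube has the following properties.
\begin{enumerate}
\item[(a)] $P(x)=\Ad^*_{E(x)}(\mu+\nu)$ and $P(x)|_{\h_\mu}=\nu|_{\h_\mu}-j(\lambda)$.
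\item[(b)] $T_0P$ is injective and its image is a complement of $\h\cdot\mu=\l\cdot\mu$ in $\g^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The form $\Phi^*\omega_{T^*G}$ is also the pull-back of the symplectic form of $T^*G\times\o$ by the equivariant map $(g,x)\mapsto(g,\mu+\nu,\lambda)$. So the action of $G\times H_\mu$ has the two momentum maps
\[
\big(\Ad^*_{(gE(x))^{-1}}P(x),\,-P(x)|_{\h_\mu}\big)\qquad\text{and}\qquad
\big(\Ad^*_{g^{-1}}(\mu+\nu),\,-\nu|_{\h_\mu}+j(\lambda)\big).
\]
They have the same differential and agree at $(e,0)$, so they agree on the connected set $\{e\}\times U$.

(b) We have $\dim U+\dim\l=\dim\g$. It therefore suffices to show that $T_0P(\dot x)=\eta\cdot\mu$ with $\eta\in\l$ forces $\eta=0$ and $\dot x=0$. Put $u=(-\eta-T_0E(\dot x),\dot x)\in T_{(e,0)}(G\times U)$. Then $T\Phi(u)=(-\eta,\eta\cdot\mu)$ is the generator of the twisting action of $\eta$ at $(e,\mu)$. The Hamiltonian of this generator is $-\langle\rho,\eta\rangle$, which $\Phi$ pulls back to $-\langle\eps,\eta\rangle$. Hence
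\[
i_u(\Phi^*\omega_{T^*G})=-\ed\langle\eps,\eta\rangle .
\]
By \eqref{eq:restricted} the left side vanishes on the $\l^*$-directions, so $\eta=0$. Then $T\Phi(u)=0$, and $\dot x=0$ because $\Phi$ is an immersion.
\end{proof}

\section{Tubes in the cotangent bundle}\label{sec:tubes}

\subsection{Passing to a twisted product}

Let $G$ act properly on $Q$, let $z\in T^*_qQ$ and put $H=G_q$. By the slice theorem of Palais \cite{Palais}, an invariant neighborhood of $q$ is equivariantly diffeomorphic to $G\times_HS$, with $q$ corresponding to $[e,0]$. Here $S$ is an $H$-invariant complement of $\g\cdot q$ in $T_qQ$. Taking the cotangent lift of this diffeomorphism, we may assume that $Q=G\times_HS$.

Write points of $T^*(G\times S)$ as $(g,\rho;a,\beta)\in T^*G\times T^*S$. The covectors that annihilate the $H$-orbits form the subbundle
\[
Z=\{(g,\rho;a,\beta)\ :\ \rho|_\h=a\diamond_\h\beta\}.
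\]
These are the pull-backs of covectors on $Q$. So there is a $G$-equivariant map $\varphi:Z\to T^*Q$ which identifies $Z/H$ with $T^*Q$ and pulls the canonical forms back to the restrictions of those of $T^*(G\times S)$. This is cotangent reduction at zero \cite{OR}. The momentum map of $T^*Q$ satisfies $\J(\varphi(g,\rho;a,\beta))=\Ad^*_{g^{-1}}\rho$.

In particular $z=\varphi(e,\mu;0,\alpha)$ with $\mu=\J(z)$ and $\mu|_\h=0$, and $G_z=H_\mu\cap H_\alpha=K$. This is the setting of Section \ref{sec:linear}.

\subsection{The general tube}

Let $\Phi$ be any restricted $G$-tube. For $w=(\nu_\s+\nu_\p,\lambda,a,b)\in\m^*\times\o\times B\times B_0^*$ define
\begin{equation}\label{eq:formulas}
\begin{aligned}
\tilde\nu&=\nu_\s+\nu_\p+\tfrac12\lambda\diamond_\k\ad^*_\lambda\mu+a\diamond_\k b,\\
\tilde a&=a+\Gamma\big(\nu_\s-a\diamond_\s b-\tfrac12\lambda\diamond_\s\ad^*_\lambda\mu;\,b\big),\\
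\eps&=\tilde a\diamond_\l(\alpha+b).
\end{aligned}
\end{equation}
These are smooth $K$-equivariant functions of $w$ that vanish at $w=0$.

\begin{thm}\label{thm:main}
There is a $K$-invariant open neighborhood $D$ of $0$ in $U\times B_0^*$ on which
\[
\sigma(x,b)=(P(x),\alpha+b)
\]
is a slice at $(\mu,\alpha)$ for the action of $H$ on $\g^*\times S^*$. For any such $D$, let $W=\{w:((\tilde\nu,\lambda,\eps),b)\in D\}$. Then
\[
\T:G\times_KW\longrightarrow T^*(G\times_HS),\qquad
[g,w]\longmapsto\varphi\big(\Phi(g,\tilde\nu,\lambda,\eps);\tilde a,\alpha+b\big)
\]
is a Hamiltonian tube around $z=\varphi(e,\mu;0,\alpha)$. Its image consists of the points $\varphi(g,\rho;a,\beta)$ with $(\rho,\beta)\in H\cdot\sigma(D)$, and $\J(\T[g,w])=\Ad^*_{g^{-1}}(\mu+\tilde\nu)$.
\end{thm}

The set $W$ is an invariant open neighborhood of $0$, so it contains a product of balls $(\s_r^*\oplus\p_r^*)\times\o_r\times B_r\times B_r^*$. Restricting $\T$ to this product gives Theorem 5.6 of \cite{RT}.

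\begin{proof}
\textbf{1. The slice.} The stabilizer of $(\mu,\alpha)$ in $H$ is $K$, and $\h=\k\oplus\s\oplus\l$. Let $(\rho,\beta)\in\g^*\times S^*$. By Lemma \ref{lem:P}(b) we can write $\rho=T_0P(\dot x)+\eta\cdot\mu$, with $\eta\in\l$, in a unique way. We can then write $\beta-\eta\cdot\alpha=\dot b+\xi\cdot\alpha$, with $\dot b\in B^*$ and $\xi\in\s$, in a unique way. As $\xi\cdot\mu=0$, this is a unique decomposition
\[
(\rho,\beta)=T_0\sigma(\dot x,\dot b)+(\xi+\eta)\cdot(\mu,\alpha).
\]
So $D$ exists by Lemma \ref{lem:slice}(a).

\medskip\noindent\textbf{2. From $H$ to $K$.} Consider the $G\times K$-equivariant map
\[
f:G\times S\times D\longrightarrow T^*(G\times S),\qquad
f(g,\tilde a,x,b)=(\Phi(g,x);\tilde a,\alpha+b).
\]
It is the $K$-equivariant diffeomorphism $(g,\tilde a,x,b)\mapsto(gE(x),\tilde a,x,b)$ followed by $\mathrm{id}_{G\times S}\times\sigma$. Apply Lemma \ref{lem:slice}(b) with $X=G\times S$. It shows that $f$ induces a diffeomorphism from $(G\times S\times D)/K$ onto the open subset of $T^*(G\times S)/H$ where $(\rho,\beta)\in H\cdot\sigma(D)$. Now $T^*Q=Z/H$ is an embedded submanifold of $T^*(G\times S)/H$. Hence $\varphi\circ f$ induces a $G$-equivariant diffeomorphism from $f^{-1}(Z)/K$ onto the open subset of $T^*Q$ named in the statement.

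\medskip\noindent\textbf{3. The set $f^{-1}(Z)$ is a graph.} This set is defined by $P(x)|_\h=\tilde a\diamond_\h(\alpha+b)$. Write $x=(\nu_\k+\nu_\s+\nu_\p,\lambda,\eps)$ and $\tilde a=a+c\in B\oplus C$. By Lemma \ref{lem:P}(a), \eqref{eq:restricted} and \eqref{eq:diamond}, the components of the equation on $\k$, $\s$ and $\l$ are
\begin{align*}
\nu_\k-j(\lambda)|_\k&=a\diamond_\k b,\\
\nu_\s-j(\lambda)|_\s&=a\diamond_\s b+c\diamond_\s(\alpha+b),\\
\eps&=(a+c)\diamond_\l(\alpha+b).
\end{align*}
Given $w=(\nu_\s+\nu_\p,\lambda,a,b)$, they determine $\nu_\k$, $c$ and $\eps$ in turn. By \eqref{eq:Gamma} the solution is exactly \eqref{eq:formulas}. So $f^{-1}(Z)$ is the graph of a smooth $K$-equivariant map on $G\times W$, and $f^{-1}(Z)/K\cong G\times_KW$. Under this identification the diffeomorphism of Step 2 is $\T$. Clearly $\T[e,0]=z$.

\medskip\noindent\textbf{4. The symplectic form.} Since $B^*$ annihilates $C$, the variable $c$ drops out of the pull-back of $\omega_{T^*S}$. With \eqref{eq:restricted} this gives
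\[
f^*\omega_{T^*(G\times S)}=\omega_\mu+\Omega^\mu|_\o+\omega_{T^*B}=\omega_\mu+\Omega_N ,
\]
a form that involves neither $c$ nor $\eps$. On the graph, the $\g_\mu^*$-variable is $\tilde\nu=\nu_\s+\nu_\p+\J_N(\lambda,a,b)$. This is the substitution \eqref{eq:MGS}, so $\T^*\omega_{T^*Q}=\Omega_Y$. Finally, Lemma \ref{lem:P}(a) gives $\J(\T[g,w])=\Ad^*_{(gE(x))^{-1}}P(x)=\Ad^*_{g^{-1}}(\mu+\tilde\nu)$.
\end{proof}

\subsection{The case $\alpha=0$}

When $\alpha=0$ the $S^*$ variable does not have to be sliced. This yields the tube with unbounded domain of \cite[Theorem 5.2]{RT}.

\begin{cor}\label{cor:alpha0}
There are balls $\p_r^*$, $\o_r$ and $\h_r^*$ such that, with $(T^*S)_r=\{(a,b):a\diamond_\h b\in\h_r^*\}$, the map
\[
\T_0[g,\nu,\lambda,a,b]=\varphi\big(\Phi(g,\nu+j(\lambda)+a\diamond_{\h_\mu}b,\lambda,a\diamond_\l b);a,b\big)
\]
is a Hamiltonian tube around $\varphi(e,\mu;0,0)$ on $Y_r=G\times_{H_\mu}(\p_r^*\times\o_r\times(T^*S)_r)$.
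\end{cor}

\begin{proof}
Here $K=H_\mu$, $\s=0$ and $B=S$, so $\T=\T_0$. By Lemmas \ref{lem:P}(b) and \ref{lem:slice}(a), $P$ is a slice for the action of $H$ on $\g^*$ on a ball $U_0$. The map $[h,x,b]\mapsto([h,x],h\cdot b)$ identifies $H\times_K(U_0\times S^*)$ with $(H\times_KU_0)\times S^*$. So we may take $D=U_0\times S^*$ in Theorem \ref{thm:main}. Then $W$ is defined by $(\nu+j(\lambda)+a\diamond_{\h_\mu}b,\lambda,a\diamond_\l b)\in U_0$, which holds whenever $\nu$, $\lambda$ and $a\diamond_\h b$ are small.
\end{proof}

\section{The fibered Bates-Lerman lemma}\label{sec:BL}

Since the slice puts no condition on $(a,b)$, it also describes a momentum level along entire fibers of $\tau:T^*Q\to Q$. We recover Proposition 6.2 of \cite{RT}.

\begin{prop}
In the setting of Corollary \ref{cor:alpha0}, let $L=\{[g,0,v]\in Y_r: g\in G_\mu,\ \J_N(v)=0\}$. There is a $G_\mu$-invariant open neighborhood $\mathcal U$ of $[e,0]$ in $Q$ such that
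\[
\tau^{-1}(\mathcal U)\cap\J^{-1}(\mu)=\tau^{-1}(\mathcal U)\cap\T_0(L).
\]
\end{prop}

\begin{proof}
The inclusion $\supset$ follows from the formula for $\J\circ\T$. For the converse, let $O$ be a small open neighborhood of $e$ in $G$ and put $\mathcal U=G_\mu\cdot\{[u,a]:u\in O,\ a\in S\}$. Below, ``near'' means as close as we wish when $O$ is small enough, uniformly in $(a,b)$. By $G_\mu$-invariance it suffices to treat a point $z'=\varphi(u,\Ad_u^*\mu;a,b)$ with $u\in O$.

The map $H\times U_0\to\g^*$, $(h,x)\mapsto h\cdot P(x)$, is open. So $\Ad^*_u\mu=h\cdot P(x)$ with $h$ near $e$ and $x=(\tilde\nu,\lambda,\eps)$ near $0$. Put $(a',b')=h^{-1}\cdot(a,b)$ and $g=uhE(x)^{-1}$, so that $g$ is near $e$ and $z'=\varphi(\Phi(g,x);a',b')$. By Step 3 above, $z'=\T_0[g,\tilde\nu|_\p,\lambda,a',b']$. This class lies in $Y_r$, because $a'\diamond_\h b'=P(x)|_\h$ is near $0$.

Now $\J(z')=\mu$ reads $\Ad^*_g\mu=\mu+\tilde\nu$. Write $g=g_0\exp\kappa$ with $g_0\in G_\mu$ and $\kappa\in\q$ near $0$. Then $(\Ad^*_{\exp\kappa}\mu-\mu)|_\q=0$. The left side, as a function of $\kappa$, has invertible derivative at $0$, so $\kappa=0$. Hence $g\in G_\mu$ and $\tilde\nu=0$. The latter says that $\tilde\nu|_\p=0$ and $\J_N(\lambda,a',b')=0$, so $z'\in\T_0(L)$.
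\end{proof}

\end{document}
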